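\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hfred}{HF_{\mathrm{red}}}

\title{Short geodesics and characterizing slopes for the $(-2,3,7)$-pretzel knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of McCoy's theorem on characterizing slopes for the $(-2,3,7)$-pretzel knot $12n242$, for a slightly larger set of slopes. The main point is that a hyperbolic 3-manifold of small volume cannot contain two very short geodesics. This removes the need to list the knots of small volume and to exclude them one at a time.
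\end{abstract}
\maketitle

\section{Introduction}
A slope $p/q\in\Q$ is {\em characterizing} for a knot $K\subseteq S^3$ if $K$ is the only knot whose $p/q$-surgery is orientation-preservingly homeomorphic to $S^3_{p/q}(K)$. Lackenby proved that all slopes with large enough denominator are characterizing for a given hyperbolic knot, although his argument gives no explicit bound \cite{Lac19}. McCoy found explicit characterizing slopes for the $(-2,3,7)$-pretzel knot $12n242$ \cite[Theorem~1]{McC22}. Wakelin later made Lackenby's theorem effective in terms of the systole of the knot complement \cite{Wak23}. Combined with a systole computation, her result covers the slopes of large denominator in McCoy's theorem, but it does not apply when $q<35$. In this note we give a simpler proof of the whole of McCoy's theorem, in the following form.

\begin{thm}\label{thm:main}
The slope $p/q$ is characterizing for $12n242$ in each of the following cases:
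\begin{enumerate}[(i)]
\item $q\geq 49$;
\item $p\geq \max\{13q,441\}$;
\item $q\geq 2$ and $p\leq -\max\{q^2,441\}$.
\end{enumerate}
\end{thm}

The original statement has $24q$ in place of $13q$ and $12+4q^2-2q$ in place of $q^2$, so it follows from this one.

The key observation is Lemma~\ref{lem:unique}: a closed hyperbolic manifold of volume less than $3.46$ has at most one very short geodesic. Drilling out two of them would produce a two-cusped manifold of smaller volume than a theorem of Agol allows \cite{Ago10}. The complement of $12n242$ has volume about $2.828$. Hence, if a long surgery on it is also a long surgery on a second hyperbolic knot, then the two surgeries have the same core and the knots have the same complement.

The proof in \cite{McC22} starts instead from the computer-assisted classification of cusped manifolds of volume at most $3.07$ \cite{GHMTY}. It then excludes $4_1$, $5_2$, the mirrors of $5_2$ and $12n242$, and satellites of knots of small volume, using the Casson--Walker invariant, a cabling calculation and $\nu^+$, among other tools. We need neither the classification nor these cases, and we compute no systole. In exchange we use Agol's theorem, and the filling estimates of \cite{HK08,FPS22} take the place of that of \cite{FKP08}.

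Cases (ii) and (iii) also require a bound on the genus of the second knot. In \cite{McC22} this comes from theorems on sharp 4-manifolds \cite{McC21} and on recovering the genus from a surgery \cite{McC20}. We use neither. For positive slopes, summing the $d$-invariants is enough. For negative slopes, we match up the spin$^c$ structures of the two surgeries by a four-term identity (Lemma~\ref{lem:labels}) and then compare two gradings.

Several of the ideas come from earlier work. Recognizing a surgery core as a short geodesic goes back at least to Bleiler, Hodgson and Weeks \cite{BHW99}, and is used in \cite{Lac19,FPS22,Wak23}. Wakelin also applies Agol's theorem, for the different purpose of recognizing the Whitehead pattern. Lemmas~\ref{lem:length} and~\ref{lem:satellite} are standard, and their proofs are essentially those in \cite{McC22}. Sums of $d$-invariants are used in \cite{NW15,McC22}. Lemma~\ref{lem:labels} imitates the classification of lens spaces by Reidemeister torsion; compare \cite{DW15}. The idea of comparing gradings in adjacent spin$^c$ structures, which finishes Claim~\ref{cl:negative}, is due to McCoy \cite[Section~2]{McC20}.

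\subsection*{Conventions}
\begin{itemize}
\item Slopes $p/q$ are in lowest terms, with $q\geq1$.
\item Manifolds are oriented, and $Y\cong Y'$ means that $Y$ and $Y'$ are orientation-preservingly homeomorphic. Hyperbolic metrics are complete and of finite volume.
\item The mirror of a knot $C$ is $mC$, and its genus is $g(C)$.
\item We call $C$ an $L$-space knot if $S^3_{p/q}(C)$ is an $L$-space for some $p/q>0$.
\item As in \cite{McC22}, the chirality of $12n242$ is the one for which its lens space surgeries \cite{FS80} are positive.
\end{itemize}

\section{Preliminaries}
This section states the results that we quote and proves four short lemmas.

\subsection{Normalized lengths}
The {\em normalized length} of a slope on a cusp of a hyperbolic manifold is its Euclidean length on a cusp torus, divided by the square root of the area of that torus. Given one slope on each cusp, with normalized lengths $L_1,\dots,L_n$, the {\em total normalized length} $L$ is defined by $L^{-2}=\sum L_j^{-2}$. We use the following estimates of Hodgson and Kerckhoff \cite[Theorem~1.2, Corollary~5.13]{HK08} and of Futer, Purcell and Schleimer \cite[Theorem~5.1, Corollary~6.13]{FPS22}.

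\begin{thm}[Hodgson--Kerckhoff]\label{thm:HK}
Let $Y$ be obtained by filling all cusps of a hyperbolic manifold $N$ along slopes of total normalized length $L>7.5832$. Then $Y$ has a hyperbolic metric in which the cores of the filling form a geodesic link, and
\[
\vol(Y)<\vol(N)\leq \vol(Y)+0.198.
\]
\end{thm}

\begin{thm}[Futer--Purcell--Schleimer]\label{thm:FPS}
Let $\Sigma$ be a geodesic link of total length $\ell$ in a closed hyperbolic manifold $Y$. Let $L$ be the total normalized length of its meridians in the hyperbolic manifold $Y\setminus\Sigma$. If $L\geq 7.823$ or $\ell\leq 0.0996$, then
\[
\frac{2\pi}{L^2+16.17}<\ell<\frac{2\pi}{L^2-28.78}.
\]
\end{thm}

For a hyperbolic knot $J\subseteq S^3$, write $L_J(p/q)$ for the normalized length of the slope $p/q$.

\begin{lem}\label{lem:length}
Every hyperbolic knot $J$ satisfies
\[
L_J(p/q)\geq \frac{\sqrt{3.35}}{6}\,\max\left\{q,\frac{|p|}{2g(J)-1}\right\}.
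\]
\end{lem}
\begin{proof}
The maximal cusp torus has area $\mathcal A\geq 3.35$ \cite{CM01}. On this torus the meridian has length at most $6$ \cite{Ago00,Lac00}, and the longitude has length at most $6(2g(J)-1)$ \cite[Theorem~5.1]{Ago00}. The slope $p/q$ has length $L_J(p/q)\sqrt{\mathcal A}$. It spans a parallelogram of area $q\mathcal A$ with the meridian and one of area $|p|\mathcal A$ with the longitude. The area of a parallelogram is at most the product of two adjacent sides, and this gives both bounds.
\end{proof}

\subsection{Short geodesics in manifolds of small volume}
Agol proved that an orientable hyperbolic 3-manifold with two cusps has volume greater than $3.66$ \cite{Ago10}. This has the following consequence.

\begin{lem}\label{lem:unique}
Let $Y$ be a closed hyperbolic 3-manifold with $\vol(Y)<3.46$. If $\gamma$ and $\gamma'$ are simple closed geodesics in $Y$ whose lengths sum to at most $2\pi/74$, then $\gamma=\gamma'$.
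\end{lem}
\begin{proof}
Suppose that $\gamma\neq\gamma'$. We have $2\pi/74<0.085$, and $0.104$ is a Margulis number for every hyperbolic 3-manifold \cite[Section~9]{Mey87}. So $\gamma$ and $\gamma'$ are the cores of distinct Margulis tubes, and $\Sigma=\gamma\cup\gamma'$ is a geodesic link. By Theorem~\ref{thm:FPS}, the total normalized length $L$ of its meridians satisfies $L^2>74-16.17>7.6^2$. Theorem~\ref{thm:HK} now gives
\[
\vol(Y\setminus\Sigma)\leq\vol(Y)+0.198<3.66,
\]
which contradicts Agol's theorem.
\end{proof}

\subsection{Reduction to hyperbolic knots}
The next lemma lets us treat hyperbolic and satellite knots together.

\begin{lem}\label{lem:satellite}
Suppose that $Y=S^3_{p/q}(K')$ is hyperbolic and $p\neq0$. Then $Y\cong S^3_{p/q'}(J)$ for some hyperbolic knot $J$ with $g(J)\leq g(K')$ and some $q'\geq q$ coprime to $p$, where $q'=q$ only if $J=K'$.
\end{lem}
\begin{proof}
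The unknot and the torus knots have no hyperbolic surgeries. So if $K'$ is not a satellite, then it is hyperbolic and we take $J=K'$.

Otherwise, choose a companion solid torus $W\supseteq K'$ whose core $J$ is a non-trivial knot and not a satellite. Let $W'\subseteq Y$ be the result of the surgery on $W$. The torus $\partial W'$ compresses in $Y$ but not in the exterior of $J$, so it compresses in $W'$. By theorems of Gabai \cite{Gab89} and Scharlemann \cite{Sch90}, either $W'$ has a lens space summand, or $W'$ is a solid torus and $K'$ is a closed braid in $W$. The first option is impossible because $\pi_1(Y)$ is torsion-free. The braid has $w\geq2$ strands, since $K'$ is not the core of $W$.

The meridian of $W'$ has slope $p/(qw^2)$ on $J$ \cite[Lemma~3.3]{Gor83}, and this fraction is in lowest terms because $|H_1(Y)|=|p|$. Put $q'=qw^2$. The knot $J$ is hyperbolic by the first paragraph, and $g(K')\geq w\,g(J)$ by Schubert's inequality \cite{Sch53}.
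\end{proof}

\subsection{Heegaard Floer homology of surgeries}
We work over $\F=\Z/2$. The knot Floer complex of a knot $C\subseteq S^3$ determines integers $V_0(C)\geq V_1(C)\geq\dots\geq0$. It also determines finite-dimensional graded $\F[U]$-modules $A_k(C)$ for $k\in\Z$, namely the quotients of the large surgery groups $H_*(A_k^+)$ by their towers. We need the following standard facts about the mapping cone formula \cite{OS11} for a slope $p/q>0$. They are collected in \cite[Sections~2.2 and~2.3]{McC20}.

\begin{enumerate}[(F1)]
\item The spin$^c$ structures on $S^3_{p/q}(C)$ are labelled affinely by $\Z/p$, and conjugation acts by $i\mapsto q-1-i$. Let $d(i)$ denote the $d$-invariant of $p/q$-surgery on the unknot in the structure labelled $i$. Then for $0\leq i<p$ we have \cite[Proposition~1.6]{NW15}
\[
d(S^3_{p/q}(C),i)=d(i)-2\max\left\{V_{\lfloor i/q\rfloor}(C),V_{\lceil (p-i)/q\rceil}(C)\right\}.
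\]

\item If $C$ is non-trivial, then $g(C)-1$ is the largest $k\geq0$ for which $V_k(C)\neq0$ or $A_k(C)\neq0$ \cite[Section~3]{NZ14}.

\item Let $C$ be an $L$-space knot with symmetrized Alexander polynomial $\sum a_jt^j$. Then all $A_k(C)$ vanish, $V_k(C)=\sum_{j\geq1}ja_{k+j}$, and $S^3_{p/q}(C)$ is an $L$-space whenever $p/q\geq 2g(C)-1$. The mirror has $V_0(mC)=0$ and $A_k(mC)\cong\F[U]/(U^{V_{|k|}(C)})$ \cite[Lemma~16, Proposition~17]{Gai17}.

\item If $V_0(C)=0$, then there is an isomorphism of graded $\F[U]$-modules
\[
\hfred(S^3_{p/q}(C),i)\cong\bigoplus_{n\equiv i \bmod p}A_{\lfloor n/q\rfloor}(C)[\sigma(n)].
\]
The brackets denote a grading shift. The function $\sigma\colon\Z\to\Q$ depends only on $p/q$ and satisfies
\begin{equation}\label{eq:shift}
\sigma(n+p)=\sigma(n)+2\lfloor n/q\rfloor.
\end{equation}
See \cite[Section~3.3, Proposition~3.6]{NZ14} or \cite[Corollary~12]{Gai17}. (When $V_0(C)=0$, the map defining the cone is already surjective on the towers, with a single tower as its kernel there. The isomorphism then comes from the snake lemma.)
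\end{enumerate}

Summing the formula in (F1) over all labels shows that, for a fixed slope $p/q>0$, the number
\begin{equation}\label{eq:T}
T(C)=\sum_{i=0}^{p-1}\max\left\{V_{\lfloor i/q\rfloor}(C),V_{\lceil (p-i)/q\rceil}(C)\right\}
\end{equation}
depends only on the oriented manifold $S^3_{p/q}(C)$.

\subsection{Symmetries of the $d$-invariants of a lens space}
For $p>q$, the recursive formula of Ozsv\'ath and Szab\'o \cite[Proposition~4.8]{OS03} shows that $d(i)-\frac{(2i+1-p-q)^2}{4pq}$ depends only on $i\bmod q$ in the range $0\leq i<p+q$. Consequently
\begin{equation}\label{eq:step}
d(i+q)-d(i)=\frac{2i+1-p}{p}\qquad\text{for } 0\leq i<p.
\end{equation}

\begin{lem}\label{lem:labels}
Suppose that $p>q$ and $q^2\not\equiv1\bmod p$. If an affine bijection $\phi(i)=ai+b$ of $\Z/p$ satisfies $d\circ\phi=d$, then $\phi$ is the identity or conjugation.
\end{lem}
\begin{proof}
For a $p$th root of unity $\zeta\neq1$, put $D(\zeta)=\sum_i d(i)\zeta^i$. Multiply \eqref{eq:step} by $\zeta^i$ and sum over $i$. Since $\sum_{i=0}^{p-1}i\zeta^i=p/(\zeta-1)$, we get
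\[
(\zeta-1)(\zeta^{-q}-1)D(\zeta)=2.
\]
The hypothesis gives $D(\zeta)=\zeta^bD(\zeta^a)$, and hence $(\zeta^a-1)(\zeta^{-aq}-1)=\zeta^b(\zeta-1)(\zeta^{-q}-1)$. This last equation also holds for $\zeta=1$. Therefore
\[
1+x^{a-aq}-x^a-x^{-aq}=x^b+x^{b+1-q}-x^{b+1}-x^{b-q}\qquad\text{in } \Z[x]/(x^p-1).
\]
There is no cancellation on either side, as $a$ and $q$ are units modulo $p$. The positive terms show that $b\equiv0$ or $b\equiv q-1$. After composing $\phi$ with conjugation, which preserves $d$, we may assume that $b\equiv0$. The negative terms then give $\{a,-aq\}=\{1,-q\}$ in $\Z/p$. As $q^2\not\equiv1$, this forces $a\equiv1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $K=12n242$. This is a hyperbolic $L$-space knot of genus five. Its complement has volume less than $2.83$, and
\[
\Delta_K(t)=t^5-t^4+t^2-t+1-t^{-1}+t^{-2}-t^{-4}+t^{-5}.
\]
By (F3), the non-zero $V_k(K)$ are $(V_0,\dots,V_4)=(2,2,1,1,1)$. Let $K'$ be any knot with
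\[
S^3_{p/q}(K')\cong Y=S^3_{p/q}(K).
\]
We first bound the genus of $K'$ in cases (ii) and (iii).

\begin{claim}\label{cl:positive}
If $p\geq13q$, then $g(K')\leq6$.
\end{claim}
\begin{proof}
Bounding each maximum in \eqref{eq:T} by a sum gives
\[
T(K')=T(K)\leq q\Bigl(V_0(K)+2\sum_{k\geq1}V_k(K)\Bigr)=12q.
\]
Since $p/q\geq9$, the manifold $Y$ is an $L$-space, so $K'$ is an $L$-space knot. If $g(K')\geq7$, then $V_6(K')\geq1$ by (F2) and (F3). The terms of $T(K')$ with $0\leq i<7q$ or $p-6q\leq i<p$ are then all positive. This gives $T(K')\geq13q$, a contradiction.
\end{proof}

\begin{claim}\label{cl:negative}
If $q\geq2$ and $p\leq-\max\{q^2,441\}$, then $g(K')\leq5$.
\end{claim}
\begin{proof}
Put $C=mK$ and $C'=mK'$, and replace $p$ by $-p$ for the duration of this proof. Then $S^3_{p/q}(C')\cong S^3_{p/q}(C)$ and $p\geq\max\{q^2,441\}\geq21q$. Also $q^2\not\equiv1\bmod p$, because $0<q^2-1<p$.

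By (F3) we have $T(C')=T(C)=0$, so $V_0(C')=V_0(C)=0$. By (F1), both surgeries therefore have $d$-invariants $d(i)$. The homeomorphism induces an affine bijection of the labels, and by Lemma~\ref{lem:labels} this is the identity or conjugation. Since Floer homology is invariant under conjugation, we get isomorphisms of graded $\F[U]$-modules
\begin{equation}\label{eq:match}
\hfred(S^3_{p/q}(C'),i)\cong\hfred(S^3_{p/q}(C),i)\qquad\text{for all } i\in\Z/p.
\end{equation}

In (F4), the module $A_k$ contributes one summand at each label in the block $B_k=\{qk,\dots,qk+q-1\}\subseteq\Z/p$. By (F3), $A_k(C)$ vanishes for $|k|>4$, and is non-zero and indecomposable for $|k|\leq4$. The blocks $B_{-4},\dots,B_4$ partition the interval $I=\{-4q,\dots,5q-1\}$, which is a proper subset of $\Z/p$. So the module \eqref{eq:match} vanishes for $i\notin I$, and is non-zero and indecomposable for $i\in I$. It follows that the blocks $B_h$ with $A_h(C')\neq0$ also partition $I$. There is only one way to cut $I$ into intervals of length $q$. Thus any $h$ with $A_h(C')\neq0$ has the form $h=k+tp$, where $|k|\leq4$ and $t\in\Z$.

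It remains to show that $t=0$. As $q\geq2$, the labels $qk$ and $qk+1$ both lie in $B_k=B_h$, and there \eqref{eq:match} reads
\[
A_h(C')[\sigma(qh+j)]\cong A_k(C)[\sigma(qk+j)]\qquad\text{for } j=0,1.
\]
Put $\delta(n)=\sigma(n+1)-\sigma(n)$. Comparing lowest gradings in these two isomorphisms gives $\delta(qh)=\delta(qk)$. By \eqref{eq:shift}, the difference $\delta(n+p)-\delta(n)$ is $2$ if $n\equiv-1\bmod q$ and is $0$ otherwise. Exactly one of $n,n+p,\dots,n+(q-1)p$ is congruent to $-1$ modulo $q$, so $\delta(n+pq)=\delta(n)+2$ for all $n$. Hence $\delta(qh)=\delta(qk)+2t$, and $t=0$.

We conclude that $A_h(C')=0$ for $h>4$, so $g(K')=g(C')\leq5$ by (F2).
\end{proof}

A single geometric argument now covers all three cases.

\begin{claim}\label{cl:geometry}
Suppose that $q\geq49$, or that $|p|\geq441$ and $g(K')\leq6$. Then $K'=K$.
\end{claim}
\begin{proof}
In either case $p\neq0$ and $\max\{q,|p|/9\}\geq49$. Lemma~\ref{lem:length} gives
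\[
L_K(p/q)^2\geq \frac{3.35\cdot49^2}{36}>223.
\]
By Theorems~\ref{thm:HK} and~\ref{thm:FPS}, the manifold $Y$ is hyperbolic with $\vol(Y)<2.83$, and the core of the surgery is a simple closed geodesic $\gamma$ of length less than $2\pi/194$.

Apply Lemma~\ref{lem:satellite} to $K'$ to write $Y\cong S^3_{p/q'}(J)$ with $J$ hyperbolic. Either $q'\geq49$, or $|p|/(2g(J)-1)\geq441/11>40$. Therefore
\[
L_J(p/q')^2\geq\frac{3.35\cdot40^2}{36}>148.8.
\]
So the core of this surgery is a simple closed geodesic $\gamma'$ of length less than $2\pi/120$.

By Mostow rigidity there is an orientation-preserving isometry $S^3_{p/q'}(J)\to Y$. Since $\frac1{194}+\frac1{120}<\frac1{74}$, Lemma~\ref{lem:unique} shows that it carries $\gamma'$ to $\gamma$. It therefore restricts to an orientation-preserving homeomorphism from the exterior of $J$ to the exterior of $K$, taking the slope $p/q'$ to the slope $p/q$. By the theorem of Gordon and Luecke \cite{GL89}, a homeomorphism between exteriors of non-trivial knots takes meridian to meridian. Hence $J=K$. Intersection numbers with the meridian are preserved up to sign, so $q'=q$. By Lemma~\ref{lem:satellite}, this means that $K'=J=K$.
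\end{proof}

The hypothesis of Claim~\ref{cl:geometry} holds directly in case (i), by Claim~\ref{cl:positive} in case (ii), and by Claim~\ref{cl:negative} in case (iii). Theorem~\ref{thm:main} follows. \qed

\end{document}
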